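# The tropical section conjecture in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Litt, Salter and Srinivasan conjectured that the fundamental exact sequence of the generic curve with reduction type $\Gamma$ never splits. We decide this conjecture for every stable graph $\Gamma$ of genus $g>2$ over every field of characteristic different from $2$. In odd characteristic the sequence splits exactly when the curve has a purely inseparable point, and we give a combinatorial criterion for this. In characteristic $2$ we prove the same equivalence when the generic stable curve of type $\Gamma$ has no automorphisms.

We use two obstructions. The first comes from the action of Dehn twists on a pro-$\ell$ tree. The second comes from degenerating Artin–Schreier covers, and proves the conjecture for some graphs for which it fails in characteristic $0$.

## 1. Introduction

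This paper determines which generic degenerate curves admit Galois sections. Our main interest is in positive characteristic, where the answer depends on wild covers.

### 1.1. The section conjecture

A geometrically connected hyperbolic curve $X$ over a field $K$ has a fundamental exact sequence
$$1\to\pi_1(X_{\bar K})\to\pi_1(X)\to \mathrm{Gal}_K\to1 .$$
A *section* is a continuous splitting. For a prime $\ell\ne\operatorname{char}K$, a *pro-$\ell$ section* is a splitting of the sequence obtained by replacing the kernel with its maximal pro-$\ell$ quotient.

Grothendieck's section conjecture predicts that, for proper $X$ over suitable fields, all sections come from points. In positive characteristic one must allow points over the perfection $K^{\mathrm{perf}}$, which has the same Galois group as $K$.

### 1.2. The tropical section conjecture

Let $k$ be a field of characteristic $p\geq0$ and $\Gamma$ a stable graph of genus $g>2$. Let $K=\widehat{K_\Gamma}$ be the fraction field of the complete local ring of the coarse space $\overline M_{g,k}$ at the generic point of the stratum of $\Gamma$. Let $X/K$ be the universal curve.

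**Conjecture 1.2.1** ([LLSS, Conjecture 1.2.1]). *For all $k$ and $\Gamma$, the curve $X$ has no section.*

### 1.3. Main results

Automorphisms of graphs act on half-edges, so they may reverse loops. We call $\Gamma$ *cubic* if all its vertices have genus $0$ and valence $3$.

**Definition 1.3.1.** The graph $\Gamma$ is *rooted* if $\operatorname{Aut}\Gamma$ fixes one of the following:

- (a) a half-edge;
- (b) a vertex of genus $1$ at which the lengths of the orbits of half-edges have greatest common divisor $1$;
- (c) a vertex of genus $0$ at which some orbit of half-edges has odd length.

A non-cubic graph is *$k$-rooted* if it is rooted. A cubic graph is *$k$-rooted* if $\operatorname{Aut}\Gamma$ fixes a vertex and the resulting subgroup of $S_3=\operatorname{Aut}(\mathbb P^1\setminus\{0,1,\infty\})$ fixes a point of $\mathbb P^1(k)$.

**Theorem 1.3.2.** *Let $p$ be an odd prime. For every $\Gamma$ the following are equivalent:*

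1. *$X$ has a section;*
2. *$X(K^{\mathrm{perf}})\neq\emptyset$;*
3. *$\Gamma$ is $k$-rooted.*

**Theorem 1.3.3.** *Let $p=2$. If $X$ has a section, then $\operatorname{Aut}\Gamma$ stabilizes an edge, fixes a vertex of genus $0$, or satisfies* (b). *If the generic stable curve of type $\Gamma$ has no non-trivial automorphisms, this condition conversely implies $X(K^{\mathrm{perf}})\ne\emptyset$.*

The tame part of the argument also covers characteristic $0$.

**Theorem 1.3.4.** *Let $p\neq2$. If $\Gamma$ is not rooted, then $X$ has no pro-$2$ section. If $\Gamma$ is rooted, then $X$ has a pro-$\ell$ section for every $\ell\ne p$, and it has a section if $p=0$.*

**Corollary 1.3.5.**

1. *Conjecture 1.2.1 holds over every field if $\operatorname{Aut}\Gamma$ stabilizes no edge and no vertex of genus at most $1$. This includes the generic curve of each genus $g>2$, and the cycle $C_{g-1}$ of $g-1$ vertices of genus $1$.*
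2. *For two vertices of genus $g/2$ joined by an edge, it holds if and only if $p\neq2$.*
3. *For the cubic graph formed by a tripod with a loop at each end, it holds if $p\ge5$ and fails if $p=0$ or $3$.*

In (3), with $p\geq5$, the curve has pro-$\ell$ sections for all $\ell\neq p$ but no section.

One case remains open: $p=2$, the condition of Theorem 1.3.3 holds, and the generic stable curve has automorphisms.

### 1.4. Relation to previous work

The closest precursor is [LLSS, Theorem 1.3.1 and §6.1]. It treats $C_{g-1}$ and related graphs when $p$ is prime to the order of a rotation, and trees with a vertex-free involution when $p\ne2$.

That theorem is also stated for all contractions of these graphs, and in this generality it needs correction. The cycle $C_6$ contracts to a triangle with genera $1,2,3$. If $x_1,x_2$ are the nodes on the genus $1$ component, the smooth point $2x_1-x_2$ lifts to $X(K)$ by Hensel's lemma. The difficulty is that the completion along a stratum does not map to the completion along a smaller one.

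For the generic curve, Hain [Ha] treats $g\ge5$ in characteristic $0$ under a cyclotomic hypothesis, Watanabe [Wa] treats $g\geq4$ over finite fields, and [LLSS] treats $g\geq 3$ when $p=0$ or $p>g-1$. Luo and Watanabe [LW] classify the sections and pro-$\ell$ sections of generic pointed curves of genus at least $3$ over finitely generated fields of characteristic $0$.

Several of our tools are borrowed. Locating a section in the special fibre by means of inertia is a method of Pop–Stix [PS] and Hoshi–Mochizuki [HM1, HM2]. The commuting-subgroups argument in §4.2 has a discrete counterpart in [Ch]. Lemma 4.4.1 is the Brauer group argument of [St]. Raynaud's theta divisor [Ra] was used by Tamagawa [Ta] to create new nodes in the reductions of covers. In §5 we make such a node move while the reduction of the base curve stays fixed.

### 1.5. Structure of the paper

Section 2 describes $K$ and constructs points. Section 3 studies twists acting on trees. Sections 4 and 5 give the two obstructions, and Section 6 deduces the main theorems. A computation with graphs is postponed to the appendix.

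## 2. Boundary strata and their neighborhoods

### 2.1. The field $\widehat{K_\Gamma}$

The *type* $(g_v,n_v)$ of a vertex $v$ is its genus and valence. Let $M_v=M_{g_v,n_v}$, with markings indexed by the half-edges at $v$. Let $C_v$ be a pointed curve representing the generic point of $M_v$; in type $(1,1)$ we use one fixed curve over $k(j)$. Write $C_v^\circ$ for the complement of the markings.

Over $F=k(\prod_v M_v)$ the $C_v$ glue to a stable curve $C_0$. The finite group $G$ of $k$-automorphisms of $C_0$ acts on $F$ and surjects onto $\operatorname{Aut}\Gamma$. Put $G_0=\operatorname{Aut}_F(C_0)$.

By deformation theory [DM], the completion of the moduli stack at the generic point of the stratum is $[\operatorname{Spf}R/G]$. Here $R\cong F[[t_e]]$, with one smoothing parameter for each edge. Thus $K=L^G$, where $L=\operatorname{Frac}R$.

**Lemma 2.1.1.** *Let $\sigma\in G_0$.*

1. *If $\sigma$ fixes a half-edge at $v$, then $\sigma|_{C_v}$ has order at most $2$. It is trivial unless $v$ has type $(0,3)$ or $(1,1)$.*
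2. *If $v$ has type $(0,n)$ with $n\ge5$, then $\sigma$ is the identity on $C_v$.*
3. *If $\sigma\ne1$ has odd order, then $\sigma$ stabilizes no edge and $\Gamma$ is cubic.*

*Proof.* Distinct vertices have independent moduli, so $\sigma$ fixes every vertex not of type $(0,3)$. The generic curve with unordered markings has automorphism group $S_3$ in type $(0,3)$ and $\mathbb Z/2$ in type $(1,1)$. In types $(0,4)$ and $(1,2)$ the group is $(\mathbb Z/2)^2$ and $\mathbb Z/2$ respectively, acting freely on the markings. In the other types that occur it is trivial. This gives (1) and (2).

By (1) and connectedness, an element of odd order that fixes a half-edge is trivial. An element of odd order does fix a half-edge if it stabilizes an edge, or if some vertex is not of type $(0,3)$. ∎

**Construction 2.1.2.** Assume $p\ne2$ or $G_0=1$. By Lemma 2.1.1(1) and averaging, we can choose formal coordinates $x_h$ at the markings which $G$ permutes up to scalars in $F^\times$. Formally glue the constant deformations of the $C_v^\circ$ to the deformations $x_hx_{h'}=t_e$ of the nodes $e=\{h,h'\}$.

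This gives a $G$-equivariant stable curve over $F[[t_e]]$. Its classifying map is the identity on residue fields and matches smoothing parameters, so it is an equivariant isomorphism. We use this model for $R$ and for the curve over it. In particular $F\subset L$ equivariantly.

### 2.2. Purely inseparable points

**Proposition 2.2.1.** *We have $X(K^{\mathrm{perf}})\ne\emptyset$ in each of the following cases:*

1. *$p$ is odd and $\Gamma$ is $k$-rooted;*
2. *$p=2$, $G_0=1$, and the condition of Theorem 1.3.3 holds.*

*Proof.* We need a $G$-equivariant point over $L^{\mathrm{perf}}$. By Construction 2.1.2, it suffices to find a $G$-fixed point of some $C_v^\circ(F^{\mathrm{perf}})$, or an equivariant solution of $x_hx_{h'}=t_e$ in the maximal ideal of $R^{1/p}$.

Under (b), choose integers $a_i$, constant on orbits, with sum $1$. If $P_i$ are the markings, the point linearly equivalent to $\sum a_iP_i$ is fixed. It lies in $C_v^\circ$ unless a half-edge is fixed, and that case is treated below.

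Let $p$ be odd and suppose both halves of $e$ are fixed. If an end of $e$ has type $(0,3)$, put the half-edge at $\infty$ and take the point $1/2$. Otherwise, since $g>2$, some half-edge $h$ of $e$ lies at a vertex of neither type $(0,3)$ nor $(1,1)$. Then $G_0$ fixes $x_h$ and $t_e^{p-1}$. By Hilbert 90 we may rescale $x_h$ to be $G$-invariant, and choose $c\in F^\times$ with $ct_e^{p-1}$ invariant. Take $x_h=(ct_e^{p-1})^{1/p}$ and $x_{h'}=t_e/x_h$.

Next let $p$ be odd and suppose (c) holds but (a) does not, so that $n_v=3$ or $n_v\ge5$. If $\Gamma$ is cubic, the definition of $k$-rooted supplies a fixed point. If not, $G_0$ acts trivially on $C_v$ by Lemma 2.1.1; for $n_v=3$, note that a non-trivial normal subgroup of a transitive subgroup of $S_3$ has order divisible by $3$. So $C_v$ descends to a conic over the infinite field $F^G$. This conic has a divisor of odd degree, and hence infinitely many rational points.

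Finally let $p=2$ and $G_0=1$. If $e$ is stable, Hilbert 90 lets us arrange that $G$ permutes $x_h,x_{h'}$, and we set both equal to $t_e^{1/2}$. If no edge is stable but a vertex of genus $0$ is fixed, then $F^G$ is infinite. The descended conic splits over its perfection. ∎

## 3. Group-theoretic preliminaries

### 3.1. The tree of a degeneration

Let $U$ be a hyperbolic curve over a field $E\supset k$, let $\ell\ne p$, and let $\Pi$ be the geometric pro-$\ell$ fundamental group of $U$. Since $\Pi$ has trivial center, a pro-$\ell$ section is the same as a continuous lift $\rho:\mathrm{Gal}_E\to\operatorname{Aut}\Pi$ of the outer action. Fix a generator of $\mathbb Z_\ell(1)$.

Let $w$ be a valuation of $\bar E$, trivial on $k$, with finitely generated value group on $E$. Let $D$ be its decomposition group and $\Delta$ the dual graph of the stable reduction of $U$. Let $I\subset D$ be the inertia group over a finite Galois extension where stable reduction is attained. We use the following standard description; see [AMO], [Mo] and [HM1].

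**(T1)** The group $\Pi$ is the pro-$\ell$ completion of the fundamental group of a surface with disjoint loops indexed by the edges of $\Delta$. It acts on the associated pro-$\ell$ tree $T$, with quotient $\Delta$. The stabilizer of a half-edge $\tilde h$ is generated by a boundary loop $c_{\tilde h}$. Distinct half-edges at a vertex have trivially intersecting stabilizers. Contracting edges of $\Delta$ collapses the components of their preimage in $T$.

**(T2)** Lifts to $\operatorname{Aut}\Pi$ of elements of $D$ act on $T$. Take a $D$-stable vertex or closed edge of $\Delta$, and a component of its preimage. Its stabilizer in $\Pi$ is the geometric pro-$\ell$ group of the corresponding pointed subcurve of the log special fibre, compatibly with outer actions. For a vertex this is the group of the punctured component.

**(T3)** The outer action of $I$ is by Dehn multitwists, through the maximal pro-$\ell$ quotient of $I$. The exponent $m_e:I\to\mathbb Z_\ell$ along $e$ is the Kummer character of a smoothing parameter of $e$.

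A *twist* is an automorphism $\tau$ of $\Pi$ lifting a multitwist with exponents $m_e\in\mathbb Z_\ell$. It is *non-degenerate* if all $m_e\ne0$. Twists form a pro-$\ell$ group, and $\rho(I)$ is an abelian group of twists, normal in $\rho(D)$.

For each vertex $\tilde v$ of $T$, the coset $\tau\Pi$ contains a unique element $\tau_{\tilde v}$ that fixes $\tilde v$ and centralizes its stabilizer. It fixes every edge at $\tilde v$. If a half-edge $\tilde h$ over $e$ leads from $\tilde v$ to $\tilde v'$, then $\tau_{\tilde v'}=\tau_{\tilde v}c_{\tilde h}^{m_e}$.

We also use the following facts about a pro-$\ell$ group acting on a pro-$\ell$ tree [RZ, §2, Theorems 3.4 and 3.7, Lemma 3.11].

- Non-empty fixed sets and non-empty intersections of subtrees are subtrees.
- A group acting freely is free.
- Minimal invariant subtrees exist, and one that is not a single vertex is unique.

In particular, a group with a fixed vertex has one in every invariant subtree.

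### 3.2. Fixed points of twists

If $\tau$ fixes a half-edge $\tilde h$ at $\tilde v$, write $\tau=\tau_{\tilde v}c_{\tilde h}^{x(\tilde h)}$. The function $x$ is continuous, and on the two halves of an edge over $e$ we have
$$x(\tilde h)+x(\tilde h')=m_e. \tag{$*$}$$

**Lemma 3.2.1.** *The fixed set of a non-degenerate twist is empty, a vertex, or a union of edges with a common vertex.*

*Proof.* By (T1), if $x(\tilde h)\ne0$ then $\tilde h$ is the only fixed half-edge at its vertex. Choose $r$ so that $\ell^r$ divides no $m_e$. By $(*)$ we can continuously choose, on each fixed edge, a half with $\ell^r\nmid x$. Call the opposite endpoint the root of that edge. A vertex lying on several fixed edges is the root of each.

Suppose the fixed tree has an edge. Its edge set is closed, so every fixed vertex lies on a fixed edge. Sending each edge and its endpoints to its root is then a well-defined continuous map to a profinite set. It is constant on closed edges, hence constant by connectedness. ∎

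**Lemma 3.2.2.** *Let $A$ be a closed abelian group of twists with no fixed vertex, and $T_A$ its minimal subtree.*

1. *Let $B\supset A$ be a pro-$\ell$ group acting on $T$ without inversions and centralizing $A$. Then $B$ acts on $T_A$ through a free action of a quotient $\delta:B\twoheadrightarrow\mathbb Z_\ell$.*
2. *If $T_A$ has an edge over $e$, then $m_e|_A$ factors through $\delta$.*

*Proof.* If $b\in B$ fixes a vertex of $T_A$, its fixed set in $T_A$ is an $A$-invariant subtree, hence all of $T_A$. So the effective quotient of $B$ acts freely. It is free with non-trivial center, which proves (1).

Suppose $\tau\in A$ has $\delta(\tau)=0$ and $m_e(\tau)\ne0$. Contract the edges $f$ with $m_f(\tau)=0$. The image of $T_A$ is fixed by $\tau$, so by Lemma 3.2.1 it contains a vertex fixed by $A$. The preimage of that vertex in $T_A$ is an invariant subtree with no edge over $e$. This contradicts minimality. ∎

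**Corollary 3.2.3.** *If a non-degenerate multitwist fixes the conjugacy class of $\gamma\in\Pi$, then $\gamma$ fixes a vertex of $T$.*

*Proof.* Choose a lift $\tau$ commuting with $\gamma$. If $A=\overline{\langle\gamma,\tau\rangle}$ has no fixed vertex, then $\ker\delta=\ker m_e$ for some $e$. Hence $\gamma$ fixes $T_A$. ∎

A *block* over $e$ is a component of the preimage in $T$ of the closed edge $e$.

**Proposition 3.2.4.** *Suppose $\Delta$ has an edge, and that the $m_e$ are pairwise non-proportional for $w$ or for a refinement of $w$ with the same graph. Let $\rho$ be a pro-$\ell$ section and $A=\rho(I)$. Then one of the following holds:*

- (i) *$\rho(D)$ fixes a vertex of $T$;*
- (ii) *$\rho(D)$ stabilizes an edge of $T$;*
- (iii) *$A$ fixes no vertex, and $T_A$ lies in a block stabilized by $\rho(D)$.*

*In particular, $D$ stabilizes a vertex or an edge of $\Delta$.*

*Proof.* The group $A$ contains a non-degenerate twist. If its fixed tree is non-empty, then by Lemma 3.2.1 that tree is a single edge or has a canonical central vertex. This gives (i) or (ii).

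Otherwise $\rho(D)$ preserves $T_A$. Hence $T_A$ is also the minimal subtree for the inertia group of the refinement. By Lemma 3.2.2(2), all its edges lie over one edge of $\Delta$. ∎

## 4. The pro-$\ell$ obstruction

### 4.1. Reduction to a vertex or an edge

**Theorem 4.1.1.** *Suppose $X$ has a pro-$\ell$ section for some $\ell\ne p$. Then $\operatorname{Aut}\Gamma$ stabilizes an edge, fixes a vertex of genus $0$, or satisfies* (b). *If $\ell=2$, then $\Gamma$ is rooted.*

The proof occupies this section. We may assume $k$ is algebraically closed. If $\Gamma$ has no edges, Proposition 4.2.2 below applies directly, so assume it has one.

Adjoin variables $u=(u_\sigma)_{\sigma\in G}$ permuted freely by $G$, and put $K'=L(u)^G$. Let $w$ be the Gauss extension of the order of vanishing at the maximal ideal of $R$. Then $L(u)/K'$ is unramified at $w$, and $D$ surjects onto $G$. Refining $w$ by a monomial order makes the $m_e$ independent, so Proposition 3.2.4 applies. Cases (ii) and (iii) are treated in §4.5.

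In case (i), let $v$ be the image in $\Gamma$ of the fixed vertex. By Hilbert 90, the residue field of $K'$ is purely transcendental over $F(u)^G$. The Galois group of a henselian discretely valued field splits over that of its residue field [KPR]. Applying this repeatedly, we find that $D\to\mathrm{Gal}_{F(u)^G}$ splits. By (T2), the descent of $C_v^\circ$ to $F(u)^G$ has a pro-$\ell$ section.

Write $F(u)=k(M_v\times N)$, with $G$ acting on both factors, and put $k'=\overline{k(N)}$. We obtain a pro-$\ell$ section $s_v$ of $C_v^\circ$ over $k'(M_v)$. It is *symmetric*: each permutation of the markings induced by $G$, combined with a suitable automorphism of $k'$, preserves its class. Put $n=n_v$.

### 4.2. Vertices of genus at least two

Suppose $h=g_v\ge2$. Let $\mathcal G$ be the fundamental group of the generic point of the stack $\mathscr M_{h,k'}$. Let $C$ be the geometric generic curve and $\Pi$ its pro-$\ell$ group. The monodromy of $\mathcal G$ on $H_1(C,\mathbb Z_\ell)$ is the full symplectic group [DM, §5].

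Let $\Delta_h$ be the graph with two vertices of genus $0$ joined by $h+1$ edges.

**Lemma 4.2.1.** *No non-trivial conjugacy class of $\Pi$ is fixed by an open subgroup of $\mathcal G$.*

*Proof.* By Corollary 3.2.3, such a class meets a vertex group for every degeneration of type $\Delta_h$. These vertex groups are free of rank $h$, and their image in homology is the Lagrangian of vanishing cycles.

Choose two $\mathcal G$-conjugate degenerations with complementary Lagrangians. The second gives a map from $\Pi$ onto the pro-$\ell$ fundamental group of $\Delta_h$, which is free of rank $h$. This map kills the vertex groups of the second degeneration. It is surjective, hence bijective, on each vertex group of the first. So the class is trivial. ∎

**Proposition 4.2.2.** *If $g_v\ge2$, then $G$ fixes a half-edge at $v$.*

*Proof.* Fill in the punctures and restrict $s_v$ to the Galois group of the function field of $C^n$. This gives a homomorphism $\psi$ to $\Pi$, equivariant up to conjugacy for $\mathcal G$.

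The image of an inertia element at a divisor of $C^n$ has a conjugacy class fixed by an open subgroup of $\mathcal G$. By Lemma 4.2.1 and purity, $\psi$ factors through $\Pi^n$. Let $\psi_1,\dots,\psi_n:\Pi\to\Pi$ be its components.

Their images commute, and centralizers of non-trivial elements of $\Pi$ are procyclic. If two components were non-trivial, $H_1(C,\mathbb Z_\ell)$ would have a $\mathcal G$-stable quotient of rank one, which is impossible. If exactly one is non-trivial, symmetry shows that $G$ fixes the corresponding half-edge.

If all are trivial, the section descends to $\mathcal G$. Pull it back to the field $K'$ attached to $\Delta_h$; this field also makes sense for $h=2$. Since $\operatorname{Aut}\Delta_h$ stabilizes no vertex or edge, this contradicts Proposition 3.2.4. ∎

### 4.3. Vertices of genus one

**Proposition 4.3.1.** *If $g_v=1$, then* (b) *holds at $v$.*

*Proof.* This is clear for $n=1$.

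Suppose $n=2$ and $G$ interchanges the markings. Consider the valuation of $F(u)^G$, trivial on $k(N)^G$, given by the order of vanishing at the $2$-gon in $\overline{\mathscr M}_{1,2}$. Its decomposition group interchanges the two vertices. It also interchanges the two edges, through the automorphism of the pointed $2$-gon. This contradicts Proposition 3.2.4.

Now let $n\ge3$. Let $\mathcal E/k'(j)$ be the generic elliptic curve. Over $k'(j)(\mathcal E^n)$ our curve becomes $\mathcal E\setminus\{P_1,\dots,P_n\}$. On the Galois group of $\overline{k'(j)}(\mathcal E^n)$, the section gives a monodromy-equivariant homomorphism to the Tate module $T_\ell\mathcal E$.

The monodromy is open in $\mathrm{SL}_2(\mathbb Z_\ell)$. So this homomorphism is unramified and has the form $\sum a_i\,\mathrm{pr}_i$ with $a_i\in\mathbb Z_\ell$. The class of $s_v-P_1$ is defined over $k'(M_v)$, so it vanishes on the diagonal; thus $\sum a_i=1$. By symmetry the $a_i$ are constant on orbits. It remains to show that each $a_i$ is an integer, and we do this for $a_1$.

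Choose a complete real-valued field $\Omega\supset k'(j)(P_2,\dots,P_n)$, with algebraically closed residue field and finitely generated value group, over which $(\mathcal E,P_2,P_3)$ reduces to a $2$-gon with $\mathbb Q$-independent edge lengths. Keeping only these two punctures, we get a pro-$\ell$ section $\rho$ of a constant curve over $\Omega(P_1)$. Let $T$ be the tree of this curve.

Each block of $T$ maps to one edge of the $\mathbb Z_\ell$-cover of the $2$-gon. Give these edges $\mathbb Z_\ell$-equivariant coordinates in $\mathbb Z_\ell$, so that adjacent edges differ by $0$ or $\pm1$. Each block then has a coordinate.

We now move $P_1$ once around the skeleton of the Berkovich curve $\mathcal E^{\mathrm{an}}$. Lift this loop to a path $y(r)$, $r\in[0,1]$, of valuations of $\overline{\Omega(P_1)}$. This is possible because the preimage of the skeleton in each finite cover is a finite graph. The decomposition groups $D_r$ surject onto $\mathrm{Gal}_\Omega$, and $\{(r,\sigma):\sigma\in D_r\}$ is closed.

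Fix $\iota\in\mathrm{Gal}_\Omega$ acting as a non-degenerate multitwist. Let $Z_r\subset\mathbb Z_\ell$ be the set of coordinates of blocks stabilized by $\rho(\sigma)$ for some $\sigma\in D_r$ above $\iota$. By compactness, $\bigcup_r\{r\}\times Z_r$ is closed.

By Proposition 3.2.4, all of $\rho(D_r)$ stabilizes some block. Two blocks stabilized by one non-degenerate twist either both contain its minimal subtree or both meet its fixed set. By Lemma 3.2.1, there is therefore an absolute constant $c$ such that $Z_r$ is non-empty and any two of its elements differ by an integer in $[-c,c]$.

We claim that the class of $Z_r$ in $\mathbb Z_\ell/\mathbb Z$ is locally constant. Fix $z_0\in Z_{r_0}$ and $\ell^b>3c$. For $r$ near $r_0$, each $z\in Z_r$ satisfies $z-i\equiv z_0\pmod{\ell^b}$ for a unique integer $i\in[-c,c]$. The element $z-i$ does not depend on $z$. As a function of $r$ it has closed graph, so it is continuous, and hence constant on an interval. This proves the claim.

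Finally, $y(1)=\sigma y(0)$ for an element $\sigma$ of the geometric Galois group which winds once around the skeleton. Then $\rho(\sigma)$ translates coordinates by $\pm a_1$. So $Z_1=Z_0\pm a_1$, and $a_1\in\mathbb Z$. ∎

### 4.4. Vertices of genus zero

The first assertion of Theorem 4.1.1 is now proved. For the rest of this section $\ell=2$, so $p\ne2$.

**Lemma 4.4.1.** *If a punctured conic $U$ over $E$ has a pro-$2$ section, then the conic is split.*

*Proof.* The Brauer class of the conic lies in $H^2(E,\mu_{2^\infty})$ and dies in $\operatorname{Br}U$. Since $\operatorname{Pic}U$ is finite, it dies in $H^2(U,\mu_{2^\infty})$. The second cohomology of the geometrically pro-$2$ fundamental group injects into this group. Pulling back along the section shows that the class is zero. ∎

**Proposition 4.4.2.** *If $g_v=0$, then* (c) *holds at $v$.*

*Proof.* By Lemma 4.4.1, the descent of $C_v$ to $F(u)^G$ has a point. This is a symmetric, $\mathrm{PGL}_2$-equivariant rational map $(\mathbb P^1)^n\dashrightarrow\mathbb P^1$ over $k'$. Write it as a pair of coprime forms of multidegree $(d_i)$.

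The pair is $\mathrm{SL}_2$-equivariant, as $\mathrm{SL}_2$ has no non-trivial characters. The action of $-1$ shows that $\sum d_i$ is odd. By symmetry the $d_i$ are constant on orbits, so some orbit has odd length. ∎

### 4.5. Edges

It remains to treat cases (ii) and (iii) of Proposition 3.2.4. Let $e=\{h,h'\}$ be the resulting stable edge of $\Gamma$. Suppose that no half-edge of $\Gamma$ is fixed, so that $G$ reverses $e$. We derive a contradiction.

**Case (ii).** Choose $\iota\in I$ with all $m_f(\iota)=1$. Then $\rho(\iota)$ is central in $\rho(D)$, so it commutes with an element reversing the stable edge of $T$. Thus $x(\tilde h)=x(\tilde h')$, and $(*)$ gives $2x(\tilde h)=1$ in $\mathbb Z_2$. This is impossible.

**Case (iii), with an end of type $(0,3)$.** The edge $e$ is not a loop, since the third half-edge would then be fixed. So it joins two vertices of type $(0,3)$. Gluing just these two components as in Construction 2.1.2 gives a four-pointed conic. By (T2), the punctured conic has a pro-$2$ section over the henselization of $K'$.

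This conic has a regular model whose special fibre is a pair of conjugate lines. So it has no rational point, contradicting Lemma 4.4.1.

**Case (iii), with no end of type $(0,3)$.** Pass to a finite extension of $L(u)$ over which $\rho$ has pro-$2$ image. Choose it so that its residue field $\kappa$ has a normal projective model $V$ mapping to $\prod_v\overline{\mathscr M}_{g_v,n_v}$. Lemma 3.2.2 gives a character $\delta$ of its decomposition group. Scale $\delta$, with values in $\mathbb Q_2$, so that $\delta=m_e$ on inertia.

Compose $w$ with the valuation of a prime divisor of $V$. Let $I'$ be the new inertia group and $T'$ the new tree, which collapses onto $T$. The image of the minimal subtree of $\rho(I')$ contains $T_A$. By Lemma 3.2.2, both $\delta$ and $m_e$ therefore factor through the same rank-one quotient of $I'$. Hence $\delta=m_e$ on $I'$.

Now $t_e$ defines a rational section of the product $\mathbb L_h\otimes\mathbb L_{h'}$ of cotangent lines on $V$. On $I'$, the character $m_e$ is the Kummer character of a multiple of $t_e$ that generates this bundle at the divisor. Let $\chi$ be the Kummer character of $t_e$. Then $\chi-\delta$ is a character of $\mathrm{Gal}_\kappa$ whose residue at each prime divisor is the order of the section $t_e$.

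By Kummer theory, these residues, weighted by degree with respect to an ample class, sum to zero. Thus $\mathbb L_h\otimes\mathbb L_{h'}$ has degree zero. But outside type $(0,3)$ the cotangent lines are nef and not numerically trivial [Ke], so the degree is positive. This completes the proof of Theorem 4.1.1. ∎

## 5. The wild obstruction

In this section $k$ is algebraically closed, $p>0$, and $\Gamma$ is cubic. So $R=k[[t_e]]$. Put $t=\prod_e t_e$, and write $X$ also for the smooth curve over $R[1/t]$.

A *germ* is a normal domain $S$ that is a finite $R$-algebra in which $t\ne0$. To *enlarge* $S$ is to normalize it in a finite extension of its fraction field.

### 5.1. Degeneration of Frobenius

A finite connected covering $\Gamma'\to\Gamma$ gives an étale cover $X'\to X$. Let $J$ be its Jacobian, $\Lambda=H_1(\Gamma',\mathbb Z)$, and $\mathbb T=\operatorname{Hom}(\Lambda,\mathbb G_m)$. We use two known results.

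First, by Raynaud [Ra, Théorème 4.1.1], there is an ample relative effective divisor $\Theta\subset J$ with the following property. A non-trivial line bundle $\mathcal L$ of order prime to $p$ on a geometric fibre lies on $\Theta$ exactly when Frobenius $H^1(\mathcal L)\to H^1(\mathcal L^p)$ is not bijective.

Second, the theory of degenerations [FC, II.4 and III.8] gives a bimultiplicative period pairing and a Fourier series
$$q(n,n')=(\text{unit})\cdot\prod_{e\subset\Gamma'}t_e^{n_en'_e},\qquad \vartheta(z)=\sum_{n\in\Lambda}c_nz^n,\qquad c_n\in R,\quad c_n\to0 .$$
They satisfy $c_{n+dy}=a(y)q(y,n)c_n$ for $y\in\Lambda$, with a fixed $d>0$ and $a(y)\in R[1/t]^\times$. On each arc $R\to k[[\epsilon]]$ with $t\ne0$, we have $J=\mathbb T/q(\Lambda)$ analytically, and $\vartheta$ cuts out $\Theta$.

Let $\alpha\in\frac1N\Lambda$ with $p\nmid N$. Choosing roots gives a point $q^\alpha=q(\alpha,\cdot)$ of $\mathbb T$, defined after adjoining the $t_e^{1/N}$. We tacitly enlarge germs to contain these roots.

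For $1\ne\zeta\in\mathbb T(\overline{\mathbb F}_p)$, the point $\zeta q^\alpha$ gives a non-trivial line bundle $\mathcal L$ of order prime to $p$. The series $\vartheta(\zeta q^\alpha)$ converges after clearing a power of $t$, because
$$(c_nq(\alpha,n))^N=a(N\alpha)^{-1}c_n^{N-1}c_{n+dN\alpha}.$$

Let $M=\bigoplus H^1(\mathcal L^{p^i})$, summed over the distinct powers. Let $H(\alpha,\zeta)\subset\operatorname{Spec}S[1/t]$ be the zero locus of the determinant of Frobenius on $M$. It is the union of the loci $\mathcal L^{p^i}\in\Theta$. By *general* $\zeta$ we mean all $\zeta$ outside some hypersurface defined over $\mathbb F_p$.

**Lemma 5.1.1.** *Let $S$ be a germ.*

1. *For every $\Gamma'$ and $\alpha$, and general $\zeta$, the locus $H(\alpha,\zeta)$ is not all of $\operatorname{Spec}S[1/t]$.*
2. *If $\dim S\ge2$, there are $\Gamma'$ and $\alpha$ such that $H(\alpha,\zeta)\neq\emptyset$ for general $\zeta$.*

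*Proof.* (1) Restrict to an arc in $S$. The leading coefficient of $\vartheta(\zeta q^\alpha)$ is a non-zero Laurent polynomial in $\zeta$. Its zeros in $\mathbb T(\overline{\mathbb F}_p)$ lie on a hypersurface defined over $\mathbb F_p$, whose complement is stable under $\zeta\mapsto\zeta^p$. Since $p^i\alpha$ takes finitely many values modulo $\Lambda$, the claim follows.

(2) Let $\mathfrak a_\alpha$ be the fractional ideal generated by the terms $c_nq(\alpha,n)$. Suppose first that some $\mathfrak a_\alpha$ is not principal. Its blow-up $B$ then has a closed fibre of positive dimension, on which $\mathfrak a_\alpha\mathcal O_B$ is ample. So the section $\vartheta(\zeta q^\alpha)$ of this line bundle has a zero.

At each closed point of $B$, the value of this section is a non-zero Laurent polynomial in $\zeta$. For general $\zeta$, its zero divisor therefore contains no component of $\{t=0\}$. Hence it has a zero with $t\ne0$, as required.

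Suppose instead that $\mathfrak a_\alpha$ is principal for all $\Gamma'$ and $\alpha$. It is then generated by one term, with index $n(\alpha)$ say.

The $t_e$ generate an ideal of $S$ of height at least $2$. So there is a height-one prime whose valuation $w_0$ is positive on some $t_e$ and zero on another. Let $w_1$ be a sum of height-one valuations that is positive on every $t_e$. Put $Q_i(n,n')=\sum_e w_i(t_e)n_en'_e$. Then $n(\alpha)$ minimizes
$$w_i(c_n)+Q_i(\alpha,n)$$
for both $i=0$ and $i=1$.

For $i=1$, the domains of linearity of this minimum form a locally finite polyhedral decomposition of $\Lambda_{\mathbb R}$, with one minimizing index in the interior of each cell. Our $\alpha$ are dense, so the same index minimizes for $i=0$ on the whole closed cell.

Along a wall between cells with indices $n$ and $n'$, both forms $Q_i(\cdot,n-n')$ are therefore constant. So $n-n'$ is an eigenvector of $Q_1^{-1}Q_0$, with rational eigenvalue.

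These differences span $\Lambda_{\mathbb Q}$. Otherwise the minimum for $i=1$ would be affine along a line, forcing all $n$ with $c_n\ne0$ in $S$ into a hyperplane. That is impossible, because this set is stable under $d\Lambda$.

So $Q_1^{-1}Q_0$ has rational eigenvalues for every $\Gamma'$. By Lemma 7.1.1, $(w_0(t_e))_e$ is a multiple of $(w_1(t_e))_e$, contrary to the choice of $w_0$. ∎

### 5.2. Artin–Schreier covers with a moving node

Recall that, on a smooth proper curve, the kernel of Frobenius on $H^1(\mathcal O)$ embeds $p$-linearly in $H^0(\Omega^1)$. If a cocycle $m_{ij}$ satisfies $m_{ij}^p=f_i-f_j$, its image is $df_i$. In particular, étale pullback is injective on this kernel.

**Proposition 5.2.1.** *Let $S$ be a germ of dimension at least $3$. After enlarging $S$, with fraction field $E$, there exist*

- *a geometrically connected finite étale cover $Y\to X$ over $S[1/t]$;*
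- *a discrete valuation $w$ of $E$, centered at a point $z\in\operatorname{Spec}S[1/t]$, with $\kappa(w)$ finitely generated over $\kappa(z)$;*
- *a geometrically connected étale $\mathbb Z/p$-cover $W\to Y_E$;*

*with the following property. One component $W_0$ of the stable reduction of $W$ at $w$ is purely inseparable over $Y_z$, and all others are contracted. Some node on $W_0$ maps to a point of $Y_z$ that is transcendental over $\kappa(z)$.*

*Proof.* **Step 1: two divisors.** Lemma 5.1.1 gives a module $M_1$ whose degeneracy locus $H_1$ is a non-empty divisor. Apply part (2) to the germ defined by one component of $H_1$, and part (1) to all components. This gives $M_2$ whose locus $H_2$ meets $H_1$ but shares no component with it.

Enlarge $S$ so that all Frobenius-fixed vectors of $M_1$ and $M_2$ are defined over $E$. Arrange also that there is a geometrically connected $Y$ dominating the two cyclic covers defined by the line bundles. Choose $z\in H_1\cap H_2$.

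The fixed vectors span $M_j\otimes E$. The leading term of such a vector at a pole is killed by Frobenius. So poles occur only along $H_j$, and they persist under pullback to $H^1(Y,\mathcal O)$.

Conversely, some fixed vector has a pole along any given component of $H_j$. Indeed, in a local frame, the determinant $b$ of a basis of fixed vectors satisfies $b^{p-1}\det(\mathrm{Fr})=1$. Let $\xi_j\in H^1(Y_E,\mathcal O)$ come from a fixed vector of $M_j$ with a pole through $z$.

**Step 2: indeterminacy.** We claim that for some $\xi\in\{\xi_1,\xi_2,\xi_1+\xi_2\}$, the coordinates of $\xi$ generate a fractional ideal that is not principal at $z$.

Otherwise each of the three has the form $m/a$ with $m$ unimodular at $z$. Here $a$ is regular, because $\mathrm{Fr}(m)=a^{p-1}m$. Write $\xi_j=m_j/a_j$. The $a_j$ vanish at $z$ and their divisors have no common component. So the denominator $a$ of $\xi_1+\xi_2$ is divisible by $a_1a_2$. Its numerator $\frac{a}{a_1a_2}(a_2m_1+a_1m_2)$ then vanishes at $z$, a contradiction.

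The blow-up of this ideal has a positive-dimensional fibre over $z$. Take a divisorial valuation $w$ centered at a non-closed point of that fibre. Write $\xi=m/a$ with $m$ unimodular at $w$. Then the line spanned by the reduction $\bar m$ is not defined over $\overline{\kappa(z)}$.

Frobenius-fixed vectors in the fibre are algebraic over $\kappa(z)$, so $w(a)>0$ and $\mathrm{Fr}(\bar m)=0$. The line spanned by the corresponding differential $\omega$ is not defined over $\overline{\kappa(z)}$ either. Hence $\omega$ has a transcendental zero.

**Step 3: the cover.** Choose a cocycle with $m_{ij}^p-a^{p-1}m_{ij}=f_i-f_j$. The equations $y_i^p-a^{p-1}y_i=f_i$ define a normal model of an étale $\mathbb Z/p$-cover $W$. Its geometric special fibre $y_i^p=\bar f_i$ is integral and homeomorphic to that of $Y$. It is singular exactly over the zeros of $\omega=d\bar f_i$.

After enlarging $S$, the stable model of $W$ maps to $Y$ [LL], and hence to this model. Let $W_0$ be the strict transform of the special fibre. The singularities are unibranch, so they do not occur on a stable curve. Over each of them there is therefore a contracted subcurve meeting $W_0$ in a node. ∎

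### 5.3. Invariant conjugacy classes

**Theorem 5.3.1.** *Let $S$ be a germ of dimension at least $3$, with fraction field $E$. Suppose the conjugacy class of $\gamma\in\pi_1(X_{\bar E})$ is fixed by an open subgroup of $\mathrm{Gal}_E$. Then $\gamma$ is trivial in the pro-$\ell$ quotient for every $\ell\ne p$.*

The analogous statement in characteristic $0$ is false, because of the vanishing cycles.

*Proof.* Pro-$\ell$ surface groups are torsion-free, so we may replace $\gamma$ by a power. Thus we may assume $\gamma\in\pi_1(W_{\bar E})$, with $W$ as in Proposition 5.2.1. Its conjugacy class there still has finite Galois orbit. Suppose its image $\bar\gamma$ in the pro-$\ell$ group of $Y$ is non-trivial.

By Corollary 3.2.3, $\gamma$ fixes a vertex of the tree of $W$ at $w$. Edge groups, and vertex groups of contracted components, die in the group of $Y$. So $\gamma$ fixes exactly one vertex, and it lies over $W_0$.

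Let $\Sigma\subset Y_z$ be the image of the nodes on $W_0$. By (T2), $\gamma$ determines a conjugacy class in the geometric pro-$\ell$ group of $Y_z\setminus\Sigma$, fixed by an open subgroup of $\mathrm{Gal}_{\kappa(w)}$.

Let $\pi:Y'\to Y_{\bar z}$ be a connected étale Galois cover of $\ell$-power degree. A suitable power of $\gamma$ gives a class $c\in H_1(Y'\setminus\pi^{-1}\Sigma,\mathbb Z_\ell)$ with finite Galois orbit. Let $\bar c$ be its image in $H_1(Y',\mathbb Z_\ell)$.

Take a transcendental point $x\in\pi^{-1}\Sigma$ and a deck transformation $\phi\ne1$. On the Galois group of a finite extension of $\overline{\kappa(z)}\kappa(w)$, the point $x$ induces a homomorphism $x_*$ to $H_1(Y',\mathbb Z_\ell)$ with open image. The extension
$$0\to\mathbb Z_\ell(1)\to H_1(Y'\setminus\{x,\phi x\})\to H_1(Y')\to0$$
is classified by the Kummer class of $x-\phi x$. So in the middle group
$$\sigma c-c=\pm\langle\bar c,(1-\phi)x_*(\sigma)\rangle .$$
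Since $c$ has finite orbit, it follows that **$\bar c$ is invariant under all deck transformations**.

If $[\bar\gamma]=0$ in $H_1(Y_{\bar z},\mathbb Z_\ell)$, this gives $\bar c=0$ for every $Y'$. But choose an open normal subgroup $N$ not containing $\bar\gamma$. Then $\bar\gamma$ is non-zero in the torsion-free abelianization of $N\langle\bar\gamma\rangle$, so $\bar c\ne0$ for the cover defined by $N$. This is a contradiction.

If $[\bar\gamma]\ne0$, choose a surjection $\beta:H_1(Y_{\bar z},\mathbb Z_\ell)\to\mathbb Z_\ell$ that kills $[\bar\gamma]$ and is not proportional to $\langle\bar\gamma,\cdot\rangle$. This is possible because the genus is at least $2$. The element $\bar\gamma$ lifts to the cover defined by $\beta$ modulo $\ell^r$, and invariance gives $\pi^*[\bar\gamma]=\ell^r\bar c$. So $\langle\bar\gamma,\cdot\rangle$ is divisible by $\ell^r$ on $\ker\beta$, for every $r$. This contradicts the choice of $\beta$. ∎

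## 6. Consequences for the section conjecture

### 6.1. Cubic graphs

The field $k$ is again arbitrary.

**Proposition 6.1.1.** *Let $p$ be odd and $\Gamma$ cubic. If $X$ has a section, then $\Gamma$ is $k$-rooted.*

*Proof.* By Theorem 4.1.1, $\Gamma$ is rooted, so $G=\operatorname{Aut}\Gamma$ fixes a vertex. We may assume that no half-edge is fixed. We may also assume $p\ne3$, since in characteristic $3$ the group $S_3$ fixes $-1$.

By Lemma 2.1.1(3), the kernel of the action of $G$ on the half-edges at a fixed vertex is a $2$-group. A Sylow $3$-subgroup of $G$ therefore has order $3$, and it acts freely on edges.

Let $\rho$ be the induced pro-$3$ section. We claim that it is unramified at each height-one prime $\mathfrak p\not\ni t$ of $\bar k[[t_e]]$.

Let $\iota$ generate a Sylow $3$-subgroup of inertia at $\mathfrak p$. By the Frattini argument, its normalizer surjects onto $\mathrm{Gal}_{\kappa(\mathfrak p)}$. This normalizer centralizes $\iota$, because $\bar k$ contains all roots of unity. Applying the section and then specialization, we get an element of $\pi_1(X_{\overline{\kappa(\mathfrak p)}})$ with Galois-invariant conjugacy class. The germ defined by $\mathfrak p$ has dimension $3g-4\ge5$. So Theorem 5.3.1 gives $\rho(\iota)=1$, which proves the claim.

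By purity and Abhyankar's lemma, $\rho$ factors through
$$P=\operatorname{Gal}\big(Lk^{\mathrm{sep}}(t_e^{1/3^\infty})/K\big).$$
This is an extension of $G\times\mathrm{Gal}_k$ by $\prod_e\mathbb Z_3(1)$. The decomposition group of the order valuation of $R$ surjects onto $P$. Since no edge is stable, Proposition 3.2.4 shows that $\rho(P)$ fixes a vertex of $T$, lying over some $v$.

Let $H\supset A_3$ be the image of $G$ in $S_3$ at $v$, and let $P_0\subset P$ be the preimage of $A_3\times1$. The module $\prod_e\mathbb Z_3(1)$ is free over the group ring of a Sylow $3$-subgroup of $G$. By the vanishing of $H^1$ and $H^2$ and Sylow's theorem, $P_0$ has exactly one conjugacy class of subgroups of order $3$.

By (T2), $\rho$ maps these subgroups injectively to the pro-$3$ fundamental group of the orbifold $[C^\circ_{v,\bar k}/A_3]$. This group is the free pro-$3$ product of the inertia groups at the two fixed points of $A_3$. Each of its subgroups of order $3$ is conjugate to exactly one factor [RZ, §4].

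So $\rho$ singles out one of the two fixed points, compatibly with conjugation by $P$. That point is fixed by $H\times\mathrm{Gal}_k$, which means that $\Gamma$ is $k$-rooted. ∎

### 6.2. Proofs of the main results

*Proof of Theorem 1.3.2.* Clearly (2) implies (1), and (3) implies (2) by Proposition 2.2.1. That (1) implies (3) is Theorem 4.1.1 with $\ell=2$ for non-cubic graphs, and Proposition 6.1.1 for cubic graphs. ∎

*Proof of Theorem 1.3.3.* Combine Theorem 4.1.1, for $\ell=3$, with Proposition 2.2.1. ∎

*Proof of Theorem 1.3.4.* The first assertion is Theorem 4.1.1. Suppose $\Gamma$ is rooted, and let $v$ be the fixed vertex, or the vertex of the fixed half-edge. Put $U=(C_v^\circ\otimes_FL)/G$, using Construction 2.1.2.

The pro-$\ell$ sequence of $X$ is pulled back from that of its log special fibre over $[\operatorname{Spec}R/G]$, and so is the full sequence when $p=0$. The decomposition group of $v$ thus gives a map to this sequence from the corresponding sequence for $U$.

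The smooth completion of $U$ has a $K$-point. It is a marking in case (a), and it exists by Riemann–Roch in cases (b) and (c). This point gives a section, tangential if the point is a cusp. ∎

Corollary 1.3.5 follows by inspecting the graphs. In (3) only the central vertex is fixed, with image $S_3$ and no fixed half-edge, and $S_3$ has a fixed point on $\mathbb P^1$ only in characteristic $3$.

## 7. Appendix: A computation with graph coverings

### 7.1. Pairs of length functions

**Lemma 7.1.1.** *Let $\Gamma$ be a finite connected graph with all valences at least $3$. Let $l_0,l_1$ be rational-valued functions on its edges, with $l_1>0$. On the first homology of a finite connected covering, put $Q_i(n,n')=\sum_el_i(e)n_en_e'$. If $Q_1^{-1}Q_0$ has rational eigenvalues for every covering, then $l_0$ is a multiple of $l_1$.*

*Proof.* Fix a covering $\Gamma'$. For a unitary character $\chi\ne1$ of $H_1(\Gamma',\mathbb Z)$, let $f(\chi)$ be the trace of $Q_1^{-1}Q_0$ on the space of $\chi$-twisted cycles, with the $Q_i$ viewed as Hermitian forms. If $\chi$ has finite order, this space is a summand of the homology of a cyclic covering, orthogonal to the other summands for both forms. So $f(\chi)\in\mathbb Q$.

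Let $a\in H^1(\Gamma',\mathbb Z)$ be primitive. The homology of the corresponding infinite cyclic covering is free over $\mathbb Q[z^{\pm1}]$. A basis of it specializes to a basis of the $z^a$-twisted cycles for $z\ne1$, and to a basis of $\ker a$ at $z=1$.

Thus $f(z^a)$ is a rational function in $\mathbb Q(z)$. Its value at a primitive $N$th root of unity is rational, so it takes the same value at all $\varphi(N)$ of them. Taking $N$ large shows that it is a constant $f_a$. Setting $z=1$, we see that $f_a$ is the trace of $Q_1^{-1}Q_0$ for the forms restricted to $\ker a$.

We have $f_a=f_{a'}$ whenever $a\equiv a'$ modulo $2$ or modulo $3$. Given any primitive $a$ and $a'$, some primitive class is congruent to $a$ modulo $2$ and to $a'$ modulo $3$. Hence $f_a$ is independent of $a$.

If $n$ spans the $Q_1$-orthogonal complement of $\ker a$, then
$$f_a=\operatorname{tr}(Q_1^{-1}Q_0)-Q_0(n,n)/Q_1(n,n).$$
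Therefore $Q_0=\lambda Q_1$ for a scalar $\lambda$. Pulling back cycles from $\Gamma$ shows that $\lambda$ does not depend on $\Gamma'$.

Finally, let $e$ be an edge. Since all valences are at least $3$, any oriented edge can be continued to any other by a reduced path. So there is an immersion into $\Gamma$ of a subdivided theta graph, one of whose three arcs is $e$. By M. Hall's theorem, this theta graph embeds in a finite covering. There it gives two cycles $n,n'$ whose only common edge is a lift of $e$. Then $Q_i(n,n')=\pm l_i(e)$, with the same sign for both $i$, so $l_0(e)=\lambda l_1(e)$. ∎
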